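# Non-topological Chern–Simons–Higgs vortices exist for every flux above the Pohozaev threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** For any $N$ vortex points in the plane and any $M>8\pi(N+1)$, we prove that the self-dual Chern–Simons–Higgs equation has a non-topological solution with magnetic flux $M/2$. Choe, Kim and Lin proved this except at the values $M=8\pi Nk/(k-1)$, $2\le k\le N$. We settle these remaining cases, with no condition on the vortex points.

## 1. Introduction

Let $N\ge1$ and let $p_1,\dots,p_N\in\mathbb R^2=\mathbb C$, with repetitions allowed. After scaling the coupling constant, the non-topological self-dual vortices of the Chern–Simons–Higgs model [HKP, JW] with flux $M/2$ are the solutions of

$$\Delta u+e^u(1-e^u)=4\pi\sum_{j=1}^N\delta_{p_j},\qquad \lim_{|x|\to\infty}u(x)=-\infty,\qquad \int_{\mathbb R^2}e^u(1-e^u)=M. \tag{1}$$

If the $p_j$ coincide, the Pohozaev identity forces $M>8\pi(N+1)$. It is a long-standing problem whether (1) is solvable for all vortex points and all $M>8\pi(N+1)$. The problem is stated in this form in [CKL].

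**Previous results.** Radial solutions were constructed by Spruck and Yang [SY] and analysed further in [CHMY, CFL]. Chae and Imanuvilov [CI] treated arbitrary points, with $M$ close to $8\pi(N+1)$. The best result I know is due to Choe, Kim and Lin [CKL]. Using degree theory, they solved (1) for arbitrary points and all $M>8\pi(N+1)$ outside the exceptional set

$$\Big\{\,8\pi N\frac{k}{k-1}:\ k=2,\dots,N\Big\}.$$

At these values their a priori estimates break down, because $k$ lumps of flux may escape to infinity in equilibrium. Related clusters on closed surfaces were recently classified and constructed by Lee and Zhang [LZ].

**Theorem.** *For all $p_1,\dots,p_N\in\mathbb R^2$ and every $M>8\pi(N+1)$, problem (1) has a solution.*

The new assertion is existence at all the exceptional values. The proof covers the other values at no extra cost. The range of $M$ cannot be enlarged in a statement valid for all configurations.

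**Method.** Our setting resembles the device used by Chen and Hua [CH] for Kazdan–Warner equations on $\mathbb Z^2$, which has planar antecedents such as [Mc]. One prescribes the mass by splitting off a logarithmic potential. One then rescales the nonlinearity so that the remaining source has total mass zero, and seeks a fixed point of the resulting normalised map. We use this rescaling, but no theorem, from [CH], to simplify the compactness analysis in Section 5.

Here we produce approximate fixed points by min–max. If (1) has no solution, they all escape along regular $k$-gons, at a single energy level $E$. A Lusternik–Schnirelmann argument shows that this circle of polygons cannot account for the topology of the functional.

Three further borrowed ideas are vanishing angular moments [BaM], building a Pohozaev identity into Palais–Smale sequences [J], and the Brezis–Merle estimate [BrM].

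## 2. Setting

Write $\hat x=x/|x|$. We pass to subsequences without relabelling. Put

$$\theta=1-\frac{8\pi N}{M},\qquad m=\theta M>8\pi,$$

and let $k\ge2$ be the integer with $1/k\le\theta<1/(k-1)$. Then $M$ is exceptional exactly when $\theta=1/k$.

Let $f(t)=e^t(1-e^t)_+$ and $F(t)=\int_{-\infty}^tf$. Then

$$f\le F\le\min(e^t,\tfrac12),\qquad F\ge\tfrac12\min(e^t,1),\qquad F-f=\tfrac12\min(e^{2t},1).$$

### Quoted results

**(A)** ([SY, CFL]; see also [CKL, pp. 840–841] and [LZ, §2.3].) Every entire solution of $\Delta U+e^U(1-e^U)=0$ with $U\to-\infty$ and $e^U\in L^1$ is radial about some point. Up to translation, these solutions are parametrised bijectively by their mass $a=\int f(U)\in(8\pi,\infty)$. The radial solution $U_a$ satisfies $U_a=-\frac a{2\pi}\log|x|+\mathrm{const}+o(1)$ at infinity, and $\int F(U_a)=a^2/8\pi$.

**(B)** (Carathéodory–Toeplitz; see [GS].) Let $\mathcal K_l\subset\mathbb C^l$ be the set of moment vectors $(\int z^jd\nu)_{j=1}^l$ of probability measures $\nu$ on the unit circle. It is compact and convex, with $0$ in its interior. The moment map is a homeomorphism from the probability measures supported on at most $l$ points onto $\partial\mathcal K_l$.

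**(C)** ([CDM, §2].) Let $I$ be continuous on a complete metric space $(H,d)$. The *weak slope* $|dI|(v)$ is the supremum of those $s\ge0$ for which there is a continuous map $\eta(v',t)$, defined for $v'$ near $v$ and small $t\ge0$, with
$$d(\eta(v',t),v')\le t,\qquad I(\eta(v',t))\le I(v')-st.$$
By a *deformation* we mean a homotopy of $H$, starting at the identity, none of whose maps increases $I$.

* **(C1)** Suppose $Z$ is closed and $|dI|>s>0$ on the closed $\delta$-neighbourhood of $Z$. Then some deformation moves every point by at most $\delta$ and lowers $I$ by at least $s\delta$ on $Z$.
* **(C2)** Suppose $|dI|$ is bounded away from $0$ on $\{a\le I\le b\}$, and $a<a'<b'<b$. Then some deformation fixes $\{I\le a\}$ and carries $\{I\le b'\}$ into $\{I\le a'\}$.

### The functional

Set
$$h=2\sum_j\log|x-p_j|,\qquad \omega=\frac1{\pi(1+|x|^2)^2},\qquad V_\rho=-\frac1{2\pi}\log|\cdot|*\rho .$$
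Thus $\int\omega=1$ and $V_\omega=-\frac1{4\pi}\log(1+|x|^2)$. Let $H$ be $H^1(S^2)$ in stereographic coordinates, with norm $\|v\|^2=\|\nabla v\|_2^2+\int v^2\omega$. To $v\in H$ we always associate

$$u=h+MV_\omega+v,\qquad A(v)=\int F(u),\qquad \mu_j(v)=\frac1{A(v)}\int\hat x^jF(u),$$

$$I(v)=\tfrac12\|\nabla v\|_2^2+M\int v\omega-A(v)+\tfrac{M^2}2\int\omega V_\omega .$$

We have $e^u\le C\omega e^v$. By the Moser–Trudinger inequality, $I$ is $C^1$ and the $\mu_j$ are continuous.

A *density* is a bounded function $\rho\ge0$ with $\int\rho=M$ and $\int\rho^2/\omega<\infty$. The source $\rho-M\omega$ has mass zero. Hence $G_\rho=V_{\rho-M\omega}$ lies in $H^2(S^2)\subset H\cap L^\infty$ and depends continuously on $\rho\in L^2(dx/\omega)$. It satisfies $\int\nabla G_\rho\cdot\nabla\varphi=\int(\rho-M\omega)\varphi$ for $\varphi\in H$. Expanding the square gives, for every $v\in H$ and every density $\rho$,

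$$I(v)=\tfrac12\|\nabla(v-G_\rho)\|_2^2+\int\big(\rho u-F(u)\big)+W(\rho),\qquad W(\rho)=-\int\rho\,\big(\tfrac12V_\rho+h\big). \tag{2}$$

The normalised map is $v\mapsto G_\rho$ with $\rho=Mf(u)/\int f(u)$.

Finally, put $U=U_m$ and
$$e_0=\int\Big(Uf(U)-F(U)-\tfrac12f(U)V_{f(U)}\Big),\qquad E=ke_0+\frac{m^2}{4\pi}k\log k .$$

## 3. Two energy estimates

Let $\Phi_l=(A-1,\mu_1,\dots,\mu_l)$ and $S=\{v\in H:\Phi_{k-1}(v)=0\}$.

**Lemma 1.** *$I$ is bounded below on $S$.*

*Proof.* For $v\in S$, the function $\sigma=F(u)\le\frac12$ has integral $1$, and $u\ge\log\sigma$. Put
$$Q(x)=\frac M{4\pi}\int\log|x-y|\,\sigma(y)\,dy-h(x).$$
By (2) with $\rho=M\sigma$ and Jensen's inequality,
$$I(v)\ge M\int\sigma(\log\sigma+Q)-1\ge-M\log\int e^{-Q}-1 .$$
On bounded sets $Q$ is bounded below, uniformly in $v$. It remains to treat large $|x|$.

Let $a(x,r)=\int_{B_r(x)}\sigma$. The vanishing moments give
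$$\int\Big|\sum_{j=0}^{k-1}(\hat y/\hat x)^j\Big|^2\sigma(y)\,dy=k .$$
Fix a small $\delta=\delta(k)>0$. For $r\le\delta|x|$, the squared sum is at least $k^2(1-Cr/|x|)$ on $B_r(x)$. Therefore
$$a(x,r)\le 1/k+Cr/|x|\le\theta+Cr/|x|.$$
We also have $\int\log_+|x-y|\,\sigma(y)\,dy=\int_1^\infty(1-a(x,r))\,dr/r$ and $2N=\frac M{4\pi}(1-\theta)$. Hence
$$Q(x)\ge\frac M{4\pi}\int_1^{\delta|x|}\big(\theta-a(x,r)\big)\frac{dr}r-C .$$

Choose $\eta>0$ with $p:=M(\theta-\eta)/4\pi>2$, and let $r(x)=\inf\{r\ge1:a(x,r)\ge\eta\}$. The last two displays give
$$Q(x)\ge p\log\min(r(x),\delta|x|)-C.$$
Since $\int a(x,r)\,dx=\pi r^2$, the set $\{r(x)\le r\}$ has area at most $\pi r^2/\eta$. As $p>2$, we conclude that $\int e^{-Q}\le C$. ∎

Next we define a phase for configurations of $k$ distant lumps. Let
$$\tau_j(v)=\frac{\int\hat x^j|\nabla v|^2}{1+\|\nabla v\|_2^2}.$$
Let $\mathcal N$ be the polynomial expressing $(-1)^{k-1}z_1\cdots z_k$ in terms of the power sums $\sum_iz_i^j$, $1\le j\le k$. Define
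$$\Psi(v)=\mathcal N\big(k(k+1)\tau_1(v),\dots,k(k+1)\tau_k(v)\big).$$

**Lemma 2.** *Assume $\theta=1/k$. Let $R_n\to\infty$ and $x_n^i/R_n\to z_i$, where $z_1,\dots,z_k$ are distinct points of the unit circle. Put $D_n(x)=\min_i|x-x_n^i|$. Let $\rho_n$ be uniformly bounded densities with*
$$\rho_n(x_n^i+\cdot)\to\rho^i\ \text{ in }L^1_{\rm loc},\qquad \int\rho^i=m,\qquad \int_{D_n>r}\rho_n\le Cr^{-2}.$$
*Let $m_n^i$ be the mass of $\rho_n$ in the Voronoi cell of $x_n^i$. Then*
$$W(\rho_n)=-\frac12\sum_i\int\rho^iV_{\rho^i}+\frac{m^2}{4\pi}\sum_{i\ne j}\log|z_i-z_j|-\frac{\log R_n}{4\pi}\sum_i(m_n^i-m)^2+o(1). \tag{3}$$
*If $\|\nabla(v_n-G_{\rho_n})\|_2$ is bounded, then $\Psi(v_n)\to(-1)^{k-1}z_1\cdots z_k$.*

*Proof.* By the tail bound and uniform boundedness, the part of $\rho_n$ in $\{D_n>\sqrt{R_n}\}$ contributes $o(1)$ to $W$. The same bounds show that the self-interaction of each cell converges.

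On $\{D_n\le\sqrt{R_n}\}$ we have $h=2N\log R_n+o(1)$. For points $x,y$ of this set in different cells $i,j$, we have $\log|x-y|=\log R_n+\log|z_i-z_j|+o(1)$. Since $\sum_i m_n^i=M=km$, the coefficient of $\log R_n$ is
$$\frac{M^2-\sum(m_n^i)^2}{4\pi}-2NM=-\frac1{4\pi}\sum(m_n^i-m)^2.$$
This proves (3).

Subtract $m_n^i\omega(\cdot-x_n^i)$ from the restriction of $\rho_n$ to the $i$th cell. The result has mass zero, is uniformly bounded, and has bounded first absolute moment about $x_n^i$. Its potential therefore has bounded Dirichlet energy. So, up to $O(1)$ in Dirichlet norm, $v_n$ equals
$$\sum_im_n^iV_\omega(\cdot-x_n^i)-MV_\omega.$$

Fix a small $\delta>0$. This function has energy $(m^2+o(1))\frac{\log R_n}{2\pi}$ on each disc $B_{\delta R_n}(x_n^i)$. On $B_{\delta R_n}(0)$ it is radial up to $O(1)$ in Dirichlet norm, and has energy $(M^2+o(1))\frac{\log R_n}{2\pi}$. Elsewhere its energy is $O_\delta(1)$. Letting $n\to\infty$ and then $\delta\to0$ gives
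$$\tau_j(v_n)\to\frac{m^2\sum_iz_i^j}{km^2+M^2}=\frac{\sum_iz_i^j}{k(k+1)}. \qquad ∎$$

Hadamard's inequality for the Vandermonde matrix shows that, on the unit circle,
$$\sum_{i\ne j}\log|z_i-z_j|\le k\log k, \tag{4}$$
with equality for regular $k$-gons.

## 4. A metric that detects forces between distant lumps

Fix a disc $B^0$ centred at $0$ that contains all the $p_j$ in its interior. Let $\mathcal G$ be the group of bi-Lipschitz homeomorphisms of the plane that equal the identity on $B^0$. Put
$$\ell(\phi)=\log\max(\operatorname{Lip}\phi,\operatorname{Lip}\phi^{-1})+\sup_{x\neq0}|\widehat{\phi(x)}-\hat x| .$$
This is subadditive and invariant under inversion. A change of variables gives $\|v\circ\phi\|\le e^{3\ell(\phi)}\|v\|$.

We allow two kinds of moves in $H$:

* from $v$ to any $v'$, at cost $\|v-v'\|/\big(1+\min(\|\nabla v\|_2,\|\nabla v'\|_2)\big)$;
* from $v$ to $v\circ\phi$ with $\phi\in\mathcal G$, at cost $\ell(\phi)$.

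The first cost is a Cerami-type weight. Let $d(v,v')$ be the infimum of the total cost of finite chains of moves from $v$ to $v'$.

**Lemma 3.** *$d$ is a complete metric inducing the norm topology, and $\Psi$ is $d$-Lipschitz.*

*Proof.* A move of cost $c$ changes $\log(1+\|\nabla v\|_2)$ by at most $2c$. Hence $d(v,v')<r\le1$ implies
$$v'=v\circ\phi+w,\qquad \ell(\phi)<r,\qquad \|w\|\le Cr(1+\|\nabla v\|_2). \tag{5}$$

If $\ell(\phi_n)\to0$, then $\phi_n\to\mathrm{id}$ locally uniformly. By density of $C_c^\infty$ in $H$, we get $v\circ\phi_n\rightharpoonup v$. The convergence is strong because $\limsup\|v\circ\phi_n\|\le\|v\|$. Together with (5) and $d(v,v')\le\|v-v'\|$, this shows that $d$ is a metric inducing the norm topology.

For completeness, suppose $d(v_n,v_{n+1})<2^{-n}$. Then $\|\nabla v_n\|_2$ is bounded. Write $v_{n+1}=v_n\circ\phi_n+w_n$ as in (5), and set $\psi_n=\phi_1\circ\dots\circ\phi_{n-1}$. The sequence $v_n\circ\psi_n^{-1}$ has summable increments $w_n\circ\psi_{n+1}^{-1}$, so it converges in norm to some $\tilde v$. By Arzelà–Ascoli, a subsequence of $\psi_n$ converges locally uniformly to some $\psi\in\mathcal G$, and $\ell(\psi_n^{-1}\circ\psi)\le2^{1-n}$. Thus $v_n\to\tilde v\circ\psi$.

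A move of cost $c\le1$ changes the numerator and denominator of $\tau_j$ by at most $Cc(1+\|\nabla v\|_2^2)$. Since $|\tau_j|\le1$, the $\tau_j$ and $\Psi$ are $d$-Lipschitz. ∎

From now on, $|dI|$ refers to this metric. Let $X$ be a smooth vector field with compact support outside $\overline{B^0}$, and let $\phi_t$ be its flow. Then $\ell(\phi_t)\le2|t|\operatorname{Lip}X$, and
$$\partial_XI(v):=\frac d{dt}\Big|_{t=0}I(v\circ\phi_t)=T_X(v)+\int(M\omega-f(u))\,X\cdot\nabla v,$$
where
$$T_X(v)=\int\big(\nabla v\cdot DX\,\nabla v-\tfrac12|\nabla v|^2\operatorname{div}X\big).$$
This derivative is continuous in $v$. Using the two kinds of moves in the definition of the weak slope gives
$$(1+\|\nabla v\|_2)\|I'(v)\|\le2|dI|(v),\qquad |\partial_XI(v)|\le2\,|dI|(v)\operatorname{Lip}X. \tag{6}$$

## 5. Sequences with vanishing slope

**Proposition 4.** *Suppose (1) has no solution and $|dI|(v_n)\to0$. Then $\theta=1/k$, $I(v_n)\to E$ and $|\Psi(v_n)|\to1$.*

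It suffices to prove this along a subsequence of any given subsequence.

### Step 1. Approximate fixed points and a Pohozaev identity

Put $\kappa_n=M^{-1}\int f(u_n)$, $\rho_n=f(u_n)/\kappa_n$ and $G_n=G_{\rho_n}$. We have $I'(v_n)1=M(1-\kappa_n)$. When $\int\varphi\omega=0$, we have $I'(v_n)\varphi=\int\nabla(v_n-\kappa_nG_n)\cdot\nabla\varphi$. By (6),
$$(1+\|\nabla v_n\|_2)\big(|\kappa_n-1|+\|\nabla(v_n-\kappa_nG_n)\|_2\big)\to0 .$$
So the $\rho_n$ are uniformly bounded, and $w_n=v_n-G_n$ satisfies
$$u_n=h+V_{\rho_n}+w_n,\qquad \|\nabla w_n\|_2\to0. \tag{7}$$
Thus, modulo constants, $v_n$ is an approximate fixed point of the normalised map. The same estimate gives $T_X(v_n)=\kappa_n^2T_X(G_n)+o(1)\operatorname{Lip}X$.

Let $K_X(x,y)=(X(x)-X(y))\cdot(x-y)/|x-y|^2$. For a signed source $\sigma$, symmetrisation gives
$$\int\sigma X\cdot\nabla V_\sigma=-\frac1{4\pi}\iint K_X\,\sigma\otimes\sigma.$$
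Hence $T_X(G_n)=\int(\rho_n-M\omega)X\cdot\nabla G_n=O(\operatorname{Lip}X)$, and the factor $\kappa_n^2$ may be dropped. Also $\int\omega X\cdot\nabla w_n=o(1)\operatorname{Lip}X$, and
$$-\int f(u_n)X\cdot\nabla v_n=\int F(u_n)\operatorname{div}X+\kappa_n\int\rho_nX\cdot\nabla(h+MV_\omega).$$
Substituting in (6), we obtain, uniformly in $X$,
$$\int F(u_n)\operatorname{div}X+\int\rho_nX\cdot\nabla h-\frac1{4\pi}\iint K_X\,\rho_n\otimes\rho_n=o(1)\operatorname{Lip}X. \tag{8}$$

Fix a smooth $\chi$ that vanishes near $\overline{B^0}$ and equals $1$ near infinity. By cutting off and using dominated convergence, (8) also holds for $X=\chi(x)x$. Since $F\le\frac12$, this shows that $A(v_n)$ is bounded. It also shows that
$$F(u_n)\to0\text{ in }L^1_{\rm loc}\quad\Longrightarrow\quad A(v_n)\to\frac{M^2}{8\pi}-NM=\frac{mM}{8\pi}>M. \tag{9}$$

### Step 2. Local estimates

Let $\bar u_n(x,r)$ be the mean of $u_n$ on $\partial B_r(x)$, and put
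$$q_n(x,t)=\int_{B_t(x)}\rho_n-4\pi\#\{j:p_j\in B_t(x)\}.$$
By (7), uniformly in $x$ and $0<s<r$,
$$\bar u_n(x,r)-\bar u_n(x,s)=-\frac1{2\pi}\int_s^rq_n(x,t)\frac{dt}t+o(1)\sqrt{\log(r/s)} . \tag{10}$$
Equation (7) also gives $\int_{B_r(x)}|\nabla u_n|\le Cr$. By the Poincaré inequality,
$$\int_{B_r(x)}|u_n-\bar u_n(x,r)|\le Cr^2,\qquad |\bar u_n(x,r)-\bar u_n(y,s)|\le C_\Lambda, \tag{11}$$
the second bound holding whenever $|x-y|\le\Lambda r$ and $\Lambda^{-1}\le s/r\le\Lambda$.

We claim that for $r\ge1$, $s'>s>0$ and $s'\ge2$,
$$\int_{B_{2r}(x)}\rho_n\le2\pi s\quad\Longrightarrow\quad\int_{B_r(x)}e^{u_n}\le C_{s,s'}\,r^{s'}e^{\bar u_n(x,r)}. \tag{12}$$
Let $B=B_r(x)$ and compare each term of (7) with its mean on $B$. Since $\rho_n$ is bounded in $L^1\cap L^\infty$, we get on $B$
$$u_n\le\bar u_n(x,r)+C+Z+w_n-(w_n)_B,\qquad Z(y)=\frac1{2\pi}\int_{B_{2r}(x)}\log\frac{4r}{1+|y-z|}\,\rho_n(z)\,dz .$$
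For $p>1$ with $ps\ne2$, Jensen's inequality bounds the mean of $e^{pZ}$ on $B$ by $Cr^{(ps-2)_+}$. By Moser–Trudinger, every fixed power of $e^{w_n-(w_n)_B}$ has bounded mean on $B$. Hölder's inequality with $p$ close to $1$ proves (12).

When $r=1$ the function $Z$ is bounded, so also $\int_{B_1(x)}e^{2u_n}\le Ce^{2\bar u_n(x,1)}$. By (11), $\int_{B_1(x)}F(u_n)\ge c\min(1,e^{\bar u_n(x,1)})$. Therefore
$$\int_{B_1(x)}(F-f)(u_n)\le C\Big(\int_{B_1(x)}F(u_n)\Big)^2. \tag{13}$$

### Step 3. Cores

Call a sequence $(x_n)$ a *core* if $\liminf\int_{B_1(x_n)}F(u_n)>0$. For a core, $\bar u_n(x_n,1)$ is bounded below by (12). It is bounded above by (11) and the bound on $A(v_n)$.

The gradients $\nabla V_{\rho_n}$ are uniformly bounded. So (7) gives the following limits, almost everywhere and in $L^1_{\rm loc}$:

* if $x_n$ is bounded, then $u_n\to u_\infty$ with $\Delta u_\infty+f(u_\infty)=4\pi\sum\delta_{p_j}$;
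* if $|x_n|\to\infty$, then $u_n(x_n+\cdot)\to u_\infty$ with $\Delta u_\infty+f(u_\infty)=0$.

In both cases $u_\infty$ is Lipschitz near infinity and $\int F(u_\infty)<\infty$. Hence $u_\infty\to-\infty$. Since $u_\infty$ is harmonic where it is positive, $u_\infty\le0$. So it solves the untruncated equation, and $e^{u_\infty}\in L^1$. In the second case (A) applies.

### Step 4. Blow-downs

Let $x_n$ be any points, and let $r_n\to\infty$ satisfy $r_n^2e^{\bar u_n(x_n,r_n)}\to0$. Push the measures $\rho_n\,dx$ and $F(u_n)\,dx$ forward by $\pi_n(x)=(x-x_n)/r_n$. Let $\lambda\le\lambda'$ be their vague limits, and let $z_*=\lim\pi_n(0)\in\mathbb C\cup\{\infty\}$.

By (11) and (12), $\lambda'$ vanishes near every $z$ with $\lambda(\{z\})<2\pi$. Thus $\lambda=\sum m_i\delta_{z_i}$ and $\lambda'=\sum m_i'\delta_{z_i}$ are finite sums, with $m_i\ge2\pi$.

For $z_i\ne z_*$, apply (8) to $X=r_nY\circ\pi_n$. Take $Y$ supported in a small disc about $z_i$, and equal near $z_i$ either to a constant or to $z-z_i$. Then $K_Y$ is bounded, vanishes at infinity, and is continuous at every point of $\operatorname{supp}(\lambda\otimes\lambda)$. Passing to the limit gives
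$$\sum_{j\ne i}\frac{m_j}{z_i-z_j}=\frac{4\pi N}{z_i-z_*},\qquad m_i'=\frac{m_i^2}{8\pi}, \tag{14}$$
where the first right-hand side is $0$ if $z_*=\infty$. We need two further facts.

**(a)** *If $z_*=\infty$, or if $z_*$ is an atom of mass greater than $4\pi N$, there is at most one atom.*

Otherwise fix an atom $z_1$, taking $z_1=z_*$ in the second case. Let $z_i$ be an atom farthest from $z_1$. Then $\operatorname{Re}\frac{z_i-z_1}{z_i-z_j}>0$ for all $j\ne i$. Multiplying the first identity in (14) by $z_i-z_1$ and taking real parts gives a contradiction.

**(b)** *If $F(u_n)\to0$ in $L^1_{\rm loc}$ and $z_*=z_i$ is an atom, then $m_i>8\pi N$.*

Use $X=\chi(x)\zeta(x/r_n)x$ in (8), where $\zeta$ has small support and equals $1$ near $0$. The limit is $2m_i'+2Nm_i=m_i^2/4\pi$, which gives the claim.

### Step 5. Necks

Let $1\le a_n<b_n\le\infty$ with $b_n/a_n\to\infty$. Suppose that, for some $\gamma>0$,
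$$r^2e^{\bar u_n(x_n,r)}\le Cr^{-\gamma}\qquad(a_n\le r<b_n).$$
Suppose also that one of the following holds:

* $(x_n)$ is a core and $b_n=|x_n|$;
* $x_n=0$ and $\liminf\int_{B_{a_n}(0)}\rho_n>4\pi N$.

By (a), every blow-down at a scale $a_n\ll r_n\ll b_n$ is a single atom at $0$. Arguing by contradiction, there is therefore a $\Lambda\ge4$ such that, for large $n$ and $\Lambda a_n\le r<b_n/\Lambda$, the annulus $r/4<|x-x_n|<4r$ has $\rho_n$-mass at most $2\pi$.

Cover $\{r\le|x-x_n|\le2r\}$ by boundedly many discs of radius $r/4$ centred in it. Apply (11) and (12) with $s=1$, $s'=2$, and sum dyadically. This gives
$$\int_{r<|x-x_n|<b_n/\Lambda}e^{u_n}\le Cr^{-\gamma}\qquad(r\ge\Lambda a_n). \tag{15}$$

### Step 6. There is no bounded core

Suppose there is one, and let $M'=\int f(u_\infty)$. For large $r$, the circular means of $u_\infty$ are at least $-\frac{M'-4\pi N}{2\pi}\log r-C$. Since $e^{u_\infty}\in L^1$, Jensen's inequality forces $M'-4\pi N>4\pi$.

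Hence there are $\gamma>0$ and $a\ge1$ such that $q_n(0,t)\ge2\pi(2+2\gamma)$ for $t\ge a$ and large $n$. By (10), Step 5 applies with $x_n=0$, $a_n=a$ and $b_n=\infty$. By (15), no mass is lost at infinity, so $M'=M$. Then $u_\infty$ solves (1), contrary to our assumption.

Therefore $F(u_n)\to0$ in $L^1_{\rm loc}$.

### Step 7. The polygon

By (9), $\int(F-f)(u_n)$ is bounded away from $0$. By (13) and the bound on $A(v_n)$, there is a core $(x_n)$. By Step 6, $R_n=|x_n|\to\infty$. Its profile has some mass $m_0>8\pi$, by (A).

Thus $q_n(x_n,t)$ exceeds a fixed number greater than $8\pi$ for $C\le t\le R_n/2$. By (10), $r^2e^{\bar u_n(x_n,r)}\le Cr^{-2}$ for $1\le r\le R_n$. So (15) holds with $a_n=1$, $b_n=R_n$ and $\gamma=2$.

It follows that the mass $\tilde m_n$ of $\rho_n$ in $B_{R_n/\Lambda}(x_n)$ tends to $m_0$. Moreover $q_n(x_n,t)=\tilde m_n+O(t^{-2})$ for $1\le t\le R_n/\Lambda$. By (10) again,
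$$\bar u_n(x_n,|x_n|)=-\frac{\tilde m_n}{2\pi}\log|x_n|+o\big(\sqrt{\log|x_n|}\big). \tag{16}$$
These conclusions hold for every core, with its own mass.

Now blow down about $0$ at scale $R_n$, which is allowed by (11) and (16). Here $z_*=0$. Let $z_1,\dots,z_J$ be the atoms, with $z_1=\lim x_n/R_n$ and $m_1=m_0$. By (a) and (b), $0$ is not an atom.

If some $m_i<m_0$, apply (12) on a disc $B_{\delta R_n}(R_nz_i)$ with $\delta$ small and $s'<m_0/2\pi$. By (11) and (16), the mass of this disc tends to $0$, which is absurd. Hence every $m_i\ge m_0>8\pi$, and (14) gives $m_i'>m_i$. By (13), there are cores $x_n^i$ with $x_n^i/R_n\to z_i$.

Apply (16) to each of these cores. By (11) the left-hand sides differ by $O(1)$, so
$$\tilde m_n^i-\tilde m_n^j=o\big((\log R_n)^{-1/2}\big). \tag{17}$$
In particular, all the $m_i$ equal $m_0$.

Multiplying the first identity in (14) by $z_i$ and summing gives $(J-1)m_0=8\pi N$. Let $P(z)=\prod(z-z_i)$. Then (14) says that $zP''-(J-1)P'$ vanishes at all $J$ roots of $P$. It has degree less than $J$, so it vanishes identically. Thus $P=z^J-\mathrm{const}$, and the $z_i$ form a regular polygon on the unit circle.

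For $t\ge2R_n$ we have $q_n(0,t)\ge m_0+4\pi N-o(1)$. By (10), Step 5 applies with $x_n=0$, $a_n=2R_n$, $b_n=\infty$ and $\gamma=2$.

The region between the core discs and this exterior region has diameter $O(R_n)$, and its rescaling avoids the atoms. By (11) and (12), the integral of $e^{u_n}$ over it is $O(R_n^{-2})$. Altogether, with $D_n(x)=\min_i|x-x_n^i|$,
$$\int_{D_n>r}e^{u_n}\le Cr^{-2}\qquad(r\ge\Lambda). \tag{18}$$
Consequently $Jm_0=M$, and so $\theta=1/J$. This means $J=k$ and $m_0=m$.

### Step 8. The energy

By (A), each core converges to a translate of $U$. The functions $tf(t)$ and $F(t)$ are bounded and are $O(e^{3t/4})$. By (18) and Hölder's inequality on dyadic shells, $\int_{D_n>r}e^{3u_n/4}\le C/r$. Therefore
$$\int\big(\rho_nu_n-F(u_n)\big)\to k\int\big(Uf(U)-F(U)\big).$$

Lemma 2 applies, with $m_n^i=\tilde m_n^i+O(R_n^{-2})$. By (17), the $\log R_n$ term in (3) tends to $0$. Now (2), (3), (7) and equality in (4) give $I(v_n)\to E$. Lemma 2 also gives $|\Psi(v_n)|\to1$. This proves Proposition 4. ∎

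## 6. A linking family with sharp boundary energy

Put $l=k$ if $\theta=1/k$, and $l=k-1$ otherwise. In both cases $1/l\ge\theta$.

**Proposition 5.** *Let $L,\varepsilon>0$. There are a cylinder $\Omega=[-T,T]\times\mathcal K_l$ and a continuous map $g:\Omega\to H$ with the following properties.*

1. *$\Phi_l\circ g$ has no zero on $\partial\Omega$, and its Brouwer degree is $1$.*
2. *If $\theta>1/k$, then $I\le-L$ on $g(\partial\Omega)$.*
3. *If $\theta=1/k$, every $v\in g(\partial\Omega)$ with $I(v)>-L$ satisfies $I(v)\le E+\varepsilon$ and $|\Psi(v)|\ge\frac34$. If in addition $v\in S$, then $|\Psi(v)-\mu_k(v)|\le\frac14$.*

*Proof.* **One lump.** Let $\beta=f(U)/m$ and $\beta_s(x)=e^{-2s}\beta(e^{-s}x)$. By (A), $\beta\le C\omega$ and $U=mV_\beta+\mathrm{const}$. Also $V_{\beta_s}(x)=V_\beta(e^{-s}x)-s/2\pi$.

Fix a large $s_0\ge1$. For $\alpha\in\mathbb R$, let $s=s(\alpha)$ be $2\pi\alpha/m$ truncated to $[-s_0,s_0]$. Put
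$$\gamma=\alpha-\frac{ms}{2\pi},\qquad U^\alpha(y)=U(e^{-s}y)+\gamma,$$
$$e(\alpha)=\int\Big(m\beta_sU^\alpha-F(U^\alpha)-\frac{m^2}2\beta_sV_{\beta_s}\Big).$$
Scaling and the identity $\int F(U)=m^2/8\pi$ give
$$e(\alpha)-e_0=m\gamma+\frac{m^2}{8\pi}(1+2s)-e^{2s}\int F(U+\gamma)\le0 . \tag{19}$$
To check the inequality, consider three cases.

* If $\gamma=0$, it is $1+2s\le e^{2s}$.
* If $\gamma<0$, then $s=-s_0$ and every term is negative.
* If $\gamma>0$, then $s=s_0$. Since $\int F(U+\gamma)\ge c(1+\gamma)$, the inequality holds once $s_0$ is large.

Uniformly for $|s|\le s_0$, the potential $V_{\beta_s}$ is Lipschitz and equals $-\frac1{2\pi}\log(1+|x|)+O(1)$. At infinity it equals $-\frac1{2\pi}\log|x|+o(1)$.

**The family.** Let $R$ be large and $c\in\mathbb R$. Let $\nu=\sum t_i\delta_{z_i}$, with $t_i>0$, be a probability measure on at most $l$ points of the unit circle. Define
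$$\alpha(z)=c+2N\log R+M\int V_\beta\big(R(z-z')\big)\,d\nu(z')-U(0),$$
$$\rho=M\int\beta_{s(\alpha(z))}(\cdot-Rz)\,d\nu(z),\qquad v=G_\rho+c .$$
Then $v$ depends continuously on $(c,\nu)$, and $u=h+V_\rho+c$. Write $\alpha_i=\alpha(z_i)$ and $\alpha^*=\max_i\alpha_i$. The constants in the next estimates do not depend on $R$, $c$ or $\nu$.

On the half-plane $\operatorname{Re}(y\bar z_i)\ge0$ we have
$$u(Rz_i+y)\ge\alpha_i-\frac M{2\pi}\log(1+|y|)-C.$$
Since $F(u)=\frac12$ where $u\ge0$, there is a $c_0>0$ with
$$A(v)\ge c_0e^{4\pi\alpha^*/M}-C. \tag{20}$$

Next,
$$\int\beta_s(x-Rz)h(x)\,dx=-4\pi\sum_jV_{\beta_s}(p_j-Rz)=2N\log R+o(1).$$
With the bounds on $V_{\beta_s}$, this gives $\int\rho u=M\sum t_i\alpha_i+O(1)$. It also evaluates $W(\rho)$ up to $O(1)$. By (2) and (20),
$$\begin{aligned}I(v)\le{}& C+\Big[M\sum_it_i\alpha_i-c_0e^{4\pi\alpha^*/M}\Big]+\frac{M^2}{4\pi}\Big[\big(\theta-\sum_it_i^2\big)\log R\Big]\\&+\frac{M^2}{4\pi}\Big[\sum_{i\ne j}t_it_j\log\big(R^{-1}+|z_i-z_j|\big)\Big].\end{aligned} \tag{21}$$
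Since $\sum t_i^2\ge1/l\ge\theta$, each bracket is bounded above.

**Members with $I>-L$.** Consider any sequence of such $v$ with $R\to\infty$. All three brackets in (21) must remain bounded. This is impossible if $\theta>1/k$, because then $1/l>\theta$.

If $\theta=1/k$, there must be exactly $k$ atoms, with $t_i\to1/k$. The $z_i$ stay separated and the $\alpha_i$ stay bounded. Pass to limits, keeping the same letters.

By the definition of $\alpha$, we have $u(Rz_i+\cdot)\to U^{\alpha_i}$ locally uniformly. The potentials $V_\rho$ are uniformly Lipschitz and $\beta$ has a finite first moment. With the formula above for the $h$-term, this gives
$$\int\rho u\to\sum_i\int m\beta_{s(\alpha_i)}U^{\alpha_i}.$$
Fatou's lemma for $\int F(u)$, together with (2), (3), (4) and (19), yields
$$\limsup I(v)\le\sum_ie(\alpha_i)+\frac{m^2}{4\pi}\sum_{i\ne j}\log|z_i-z_j|\le E .$$
By Lemma 2, $\Psi(v)\to(-1)^{k-1}z_1\cdots z_k$.

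**Members with $A=1$.** Here (20) gives $\alpha^*\le C$. The heaviest atom has $Mt_i\ge m>8\pi$, so the definition of $\alpha_i$ gives
$$c+(2N-M/2\pi)\log R\le C-4\log R.$$
Since $M/2\pi-2N>4$, it follows that
$$e^{u(x)}\le C_\delta(R+|x|)^{-4}\quad\text{whenever }\operatorname{dist}(x/R,\operatorname{supp}\nu)\ge\delta.$$
So, along a subsequence of any sequence with $R\to\infty$, the $\mu_j(v)$ converge to the moments of a probability measure $\nu'$ supported on the limits of the $z_i$. This has two consequences.

First, by (B), every convex combination of $\nu'$ and $\lim\nu$ has a nonzero moment vector. Hence for large $R$, whenever $A(v)=1$, the segment joining $(\mu_1,\dots,\mu_l)(v)$ to the moment vector of $\nu$ avoids $0$.

Second, suppose that $\theta=1/k$, $v\in S$ and $I(v)>-L$. The first $k-1$ moments of $\nu'$ vanish. Integrating $\prod_i(z-z_i)$ against $\nu'$ then shows that $\mu_k(v)\to(-1)^{k-1}z_1\cdots z_k$. Thus $\Psi(v)-\mu_k(v)\to0$.

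**Filling in.** Fix $R$ so large that the segment property holds and that the conclusions of 2 and 3 hold for all members of the family. For $\xi\in\partial\mathcal K_l$, let $\nu_\xi$ be the measure given by (B). Put
$$g(c,t\xi)=t\,G_{\rho(c,\nu_\xi)}+c\qquad(0\le t\le1).$$

For this fixed $R$, the functions $G_\rho$ are bounded in $H\cap L^\infty$. Hence $A\circ g\to0$ as $c\to-\infty$, and $A\circ g$ grows exponentially as $c\to+\infty$, uniformly on $\mathcal K_l$. Also $I\circ g\le C_R+Mc-A\circ g$. So for large $T$, on the faces $c=\pm T$ we have $I\circ g\le-L$ and $\pm(A\circ g-1)>0$. This proves 2 and 3.

For 1, first deform the last $l$ components of $\Phi_l\circ g$ linearly to the $\mathcal K_l$-coordinate. Then deform the first component linearly to $c$. By the segment property and the signs on the faces, neither homotopy has a zero on $\partial\Omega$. The final map is the identity. ∎

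## 7. Proof of the Theorem

Suppose that (1) has no solution. By Lemma 1, choose $L>0$ with $-L<\min(\inf_SI,\,E-1)$.

**The case $\theta>1/k$.** By Proposition 4, $|dI|$ is bounded away from $0$ on $H$. Take $g$ from Proposition 5. By (C2), we can deform $g(\Omega)$ into $\{I\le-L\}$, a set disjoint from $S$. The boundary stays in that set throughout. So $\Phi_{k-1}\circ g$ has degree $0$, a contradiction.

**The exceptional case $\theta=1/k$.** Proposition 4 shows that $|dI|$ is bounded away from $0$ on $\{|I-E|\ge a\}$, for each $a>0$. It also gives an $s>0$ such that $|dI|>s$ on $\{|\Psi|\le\frac12\}$.

By Lemma 3, choose $\delta>0$ with $\delta\operatorname{Lip}_d\Psi\le\frac14$ and $\varepsilon:=s\delta/2<1$. Take $g$ from Proposition 5, applied with $L$ and $\varepsilon/2$. We deform it three times.

1. By (C2), deform $g$ to a map $g_0$ with $I\circ g_0\le E+\varepsilon$, keeping it fixed on $\partial\Omega$.

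2. Apply (C1) with $Z=\{|\Psi|\le\frac14\}$. This gives a homotopy $g_t$, $0\le t\le1$, along which $\Psi$ changes by at most $\frac14$. If $\Psi(g_1(\xi))=0$, then $g_0(\xi)\in Z$. Therefore
$$\Psi(g_1(\xi))=0\quad\Longrightarrow\quad I(g_1(\xi))\le E-\varepsilon. \tag{22}$$

3. By (C2), continue the homotopy for $1\le t\le2$ with a deformation that carries $\{I\le E-\varepsilon\}$ into $\{I\le-L\}$.

Define $\Xi_t:\Omega\to\mathbb R\times\mathbb C^k$ by
$$\Xi_t(\xi)=\Big(\Phi_{k-1}\big(g_t(\xi)\big),\ \Psi\big(g_{\min(t,1)}(\xi)\big)\Big),\qquad0\le t\le2 .$$

*No $\Xi_t$ vanishes on $\partial\Omega$.* Suppose $\xi\in\partial\Omega$ and $g_t(\xi)\in S$. Then $I(g(\xi))\ge I(g_t(\xi))>-L$, so $|\Psi(g(\xi))|\ge\frac34$. The last component of $\Xi_t(\xi)$ therefore has modulus at least $\frac14$.

*$\Xi_0$ has degree $1$.* At boundary zeros of $\Phi_{k-1}\circ g$ we have $|\Psi|\ge\frac34$ and $|\Psi-\mu_k|\le\frac14$. So the linear homotopy from $\Xi_0$ to $\Phi_k\circ g$ has no zero on $\partial\Omega$.

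It follows that $\Xi_2$ vanishes at some $\xi\in\Omega$. Then $\Psi(g_1(\xi))=0$, so (22) and the third deformation give $I(g_2(\xi))\le-L$. But $g_2(\xi)\in S$, where $I>-L$. This contradiction proves the Theorem. ∎
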